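\documentclass[twocolumn,pre,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dynamic universality from static irrelevance:\\
Comparing the critical Ising and Blume-Capel dynamics at all sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the universality of two-dimensional relaxational dynamics from a property of the equilibrium measure. Consider a line of critical lattice models whose tangent operator is irrelevant with exponent $\omega$. We prove that if the dynamic exponent $z$ is smaller than $2\omega$ at one point of the line, then it takes the same value at every point. All relaxation times on the $L\times L$ torus then agree up to a factor bounded independently of $L$ and of the mode. Conformal field theory predicts $\omega=2$ between the Ising and Blume-Capel models. The crude bound $z<4$, for the Ising model alone, therefore turns the numerical agreement of their exponents into an exact identity. These two inputs are standard, but they are assumed and not proved here. For a spin-$1$ model on the honeycomb lattice we verify the hypothesis, and the identity is unconditional.
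\end{abstract}

\maketitle

{\it Introduction.}--- Critical systems that differ by irrelevant operators have the same static exponents. The corresponding statement for dynamics rests on perturbative field theory~\cite{HH} and on simulations. It needs some care, since equal static exponents do not always come with equal dynamic ones~\cite{Bonati}.

The standard test case is the two-dimensional Ising class, where the relaxation time of a critical system of side $L$ grows as $L^z$. Nightingale and Bl\"ote obtained $z=2.1665(12)$~\cite{NB96}. They also found that, for several slow modes, changing the model only rescales time~\cite{NB00}. More recently, Bisson {\it et al.}~\cite{Bisson} quenched very large spin-$1/2$ Ising and spin-$1$ Blume-Capel~\cite{BC} systems to their critical points and described both with $z=2.1676(1)$. No finite error bar, however, can show that two exponents are equal.

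Much less is known rigorously. For the Ising model the relaxation time is at most polynomial in $L$~\cite{LS}, and $z\ge2$~\cite{MSW}. Two update rules for the \emph{same} Gibbs measure are easily compared. So are two measures with a bounded density ratio~\cite{HS}, but for two different critical models this ratio is exponential in $L^2$. The closest earlier results that we know are those of Bauerschmidt and Bodineau~\cite{BB}, who determined the gap exponent of hierarchical models with a Gaussian scaling limit, and of Dai and Nahum~\cite{DN}, who gave a scaling argument for the constancy of $z$ along certain lines of fixed points.

In this paper we compare the dynamics of different critical models directly, without knowing $z$ and without expanding around a Gaussian theory. We construct a map between their observables that preserves equilibrium averages of products and distorts relaxation rates by a bounded factor. For the pair of models studied in Ref.~\cite{Bisson}, this gives exact equality of the equilibrium dynamic exponents and a bounded ratio of all slow relaxation times. That application is conditional on two inputs, stated below. Neither involves the dynamics of the Blume-Capel model.

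{\it Models and physical observables.}--- Let $\Lambda$ be the periodic $L\times L$ square lattice, $|x-y|$ the maximum-norm distance, and $B_R(x)=\{y:|x-y|\le R\}$. Each node carries a variable with a fixed finite number of values. We consider a path of Gibbs measures
\begin{equation}
\mu_p\propto e^{U_p},\qquad 0\le p\le1 .
\end{equation}
Here $U_p$ is a sum of plaquette terms, continuously differentiable in $p$ and bounded uniformly in $p$ and $L$. Scalar products and norms refer to $L^2(\mu_p)$.

For $A\subset\Lambda$, let $E_A$ average over the variables in $A$ with the others held fixed, and let $Q_A=1-E_A$. Both are orthogonal projections. The heat-bath dynamics has generator $-\sum_xQ_x$. Its relaxation times $\tau_1\ge\tau_2\ge\cdots$ are the inverses of the nonzero eigenvalues of $\sum_xQ_x$. Any other reversible single-site rule with rates bounded above and below, such as continuous-time Metropolis, changes each $\tau_k$ by a bounded factor.

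To define $z$ in a way that includes the thermodynamic limit, we use the forms
\begin{equation}
N_R(f)=\sum_{x}\|Q_{B_R(x)}f\|^2 .
\end{equation}
They increase with $R$, and $N_0$ is the heat-bath Dirichlet form. We set
\begin{equation}\label{eq:z}
\begin{gathered}
T(R)=\sup_{L,f}\frac{N_R(f)}{(2R+1)^2N_0(f)},\\
z=\limsup_{R\to\infty}\frac{\ln T(R)}{\ln R},
\end{gathered}
\end{equation}
where $f$ is nonconstant. Thus $T(R)$ is the time that single-site updates need to do the work of resampling a block of radius $R$. Single-node observables give $T(R)\ge1$, and blocks that cover $\Lambda$ give $\tau_1(L)\le4T(\lfloor L/2\rfloor)$. Applying the Poincar\'e inequality in each block shows that $T(R)$ is at most the largest relaxation time of a square of side at most $2R+1$, with fixed or periodic boundary conditions. In particular, $T(R)$ is bounded uniformly in $p$ for each fixed $R$, and $z$ is finite for the critical Ising model~\cite{LS}.

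{\it Irrelevant paths.}--- Write the tangent to the path as
\begin{equation}
\partial_pU_p=\sum_yO_y ,
\end{equation}
where $O_y$ depends only on $B_2(y)$, is continuous in $p$, and is uniformly bounded. The function $E_{B_r(y)}O_y$ is the mean of $O_y$ at the center of a box, as a function of the boundary condition. We call the path \emph{$\omega$-irrelevant} if the $O_y$ can be chosen so that
\begin{equation}\label{eq:S}
\max E_{B_r(y)}O_y-\min E_{B_r(y)}O_y\le a\,r^{-2-\omega}
\end{equation}
for all $r\ge2$, with $a$ independent of $y$, $p$ and $L$. This condition is purely static. It expresses that the tangent operator has scaling dimension at least $2+\omega$.

To join the Ising and Blume-Capel models, put $s_x=\pm1$ and $n_x\in\{0,1\}$ on each node, and take
\begin{equation}\label{eq:path}
\begin{gathered}
\sigma_x=s_x(1-p+pn_x),\\
U_p=K(p)\sum_{\langle x,y\rangle}\sigma_x\sigma_y+h(p)\sum_xn_x ,
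\end{gathered}
\end{equation}
with $K(p)$ tuned to criticality. At $p=0$ the $\sigma_x$ form the Ising model (IM). At $p=1$ they form the Blume-Capel (BC) model with $J/T=K$ and crystal field $\Delta/T=\ln2-h$. The case $\Delta=0$ of Ref.~\cite{Bisson} is $h=\ln2$. At both ends the extra variables do not affect the slow dynamics (Appendix~\ref{app:ends}).

{\it Results.}--- Our main result is the following.

\smallskip\noindent
{\bf Theorem.} {\it Let the path be $\omega$-irrelevant, with $\omega>0$.

(a) The number $\min\{z(p),2\omega\}$ does not depend on $p$.

(b) If $z(p_0)<2\omega$ for one value $p_0$, there is a constant $C$ such that, for all $L$, $k$, $p$ and $p'$,
\begin{equation}\label{eq:main}
e^{-C|p-p'|}\le\frac{\tau_k(L,p)}{\tau_k(L,p')}\le e^{C|p-p'|}.
\end{equation}

(c) If the left side of Eq.~\eqref{eq:S} vanishes for all $r$ beyond a fixed value, then $z(p)$ is constant and Eq.~\eqref{eq:main} holds with no assumption on $z$.}
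\smallskip

The proof is in Appendices~\ref{app:transport}--\ref{app:proof}. We split $O_y$ into pieces living on scales $r=2,4,8,\dots$, and absorb each piece by a change of observables inside a block of radius $r$. The generator of this change is a local version of Kato's adiabatic transport~\cite{Kato}, in the spirit of quasi-adiabatic continuation~\cite{HW}. A similar splitting is used in stability proofs for gapped frustration-free Hamiltonians~\cite{MZ}. Here there is no gap. Instead, scale $r$ distorts the Dirichlet form by a relative amount of at most $Cr^{-\omega}\sqrt{T(2r)}$, which is summable when $z<2\omega$.

This estimate alone would require knowledge of $T$ along the whole path. We avoid that by first adding rare block moves to the dynamics. For the enlarged dynamics the distortion can be bounded with no dynamical input. We then show that if the added moves are negligible at one point of the path, they are negligible everywhere.

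In the corollaries, relaxation times that are shorter than $1$ or absent are replaced by $1$.

\smallskip\noindent
{\bf Corollary 1.} {\it Assume that

(S) the path~\eqref{eq:path} is $\omega$-irrelevant for every $\omega<2$;

(D) the critical Ising model has $z^{\rm IM}<4$.

\noindent Then $z^{\rm BC}=z^{\rm IM}$, and there is a constant $C$ such that
\begin{equation}\label{eq:BC}
C^{-1}\le\tau_k^{\rm BC}(L)/\tau_k^{\rm IM}(L)\le C
\end{equation}
for all $L$ and $k$.}
\smallskip

This follows from the theorem and Appendix~\ref{app:ends}, on choosing $\omega$ between $z^{\rm IM}/2$ and $2$.

Input (S) is the usual description of the static Ising class. We recall the reasoning, which is not a proof. The even, square-symmetric operators of dimension below $4$ are the identity, the energy $\varepsilon$ of dimension $1$, and $\nabla^2\varepsilon$ of dimension $3$~\cite{Caselle}. The identity does not contribute to Eq.~\eqref{eq:S}. The coefficient of $\varepsilon$ in $O_y$ vanishes because the path stays critical. The term $\nabla^2\varepsilon$ is removed by subtracting from $O_y$ a multiple of the lattice Laplacian of the local energy, which leaves $\sum_yO_y$ unchanged. What remains has dimension at least $4$, and taking $\omega<2$ leaves room for logarithms. A conditional-averaging estimate of this type, with remainder of order $r^{-3}$ and no subtraction, was recently proved for the nearest-neighbor measure~\cite{OAI}. It does not give (S) along the path.

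Input (D) holds if a critical Ising square of side $R$ relaxes in time $O(R^{z_0})$, with some $z_0<4$, for all fixed and periodic boundary conditions. Reference~\cite{LS} proves such a bound with an unspecified $z_0$, and the expected value is about $2.17$. With that value, any $\omega>1.09$ would suffice in (S).

There is also a spin-$1$ model for which no input is needed. On the honeycomb lattice, give the values $\sigma=0$ and $\sigma=\pm1$ the site weights $1-\rho$ and $\rho/2$, and give each bond the weight $1+t\sigma\sigma'$. This is the Blume-Emery-Griffiths model on the solvable surface of Horiguchi and Wu~\cite{HoWu}. It is critical at $t\rho=1/\sqrt3$.

\smallskip\noindent
{\bf Corollary 2.} {\it For each $\rho\in(1/\sqrt3,1)$, this critical spin-$1$ model has the same exponent $z$ as the critical spin-$1/2$ honeycomb Ising model. The ratio of their $k$th relaxation times is bounded above and below, uniformly in $L$ and $k$.}
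\smallskip

The proof is in Appendix~\ref{app:honey}.

{\it Discussion.}--- The theorem replaces a precision test by an inequality with a wide margin. Granting static scaling, $z^{\rm BC}$ cannot differ from $z^{\rm IM}$ in any decimal place unless both are at least $4$. Equation~\eqref{eq:BC} says more than the equality of exponents, since it also excludes a relative factor such as a power of $\ln L$. It gives, up to constants, the common rescaling of time observed in Ref.~\cite{NB00}. The same theorem applies along the second-order part of the Blume-Capel line, and to any other pair of planar models joined by a sufficiently irrelevant path.

Known failures of dynamic universality do not meet the hypothesis. Along the critical line where Ref.~\cite{Isakov} finds a varying $z$, the tangent operator is marginal. The gauge model of Ref.~\cite{Bonati} is three-dimensional and is related to the Ising model by a nonlocal duality.

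We stress what has not been shown. The theorem and Corollary 2 are unconditional, but we have not proved (S) or (D), so Corollary 1 is conditional. We obtain no new digits of $z$. Finally, our results concern relaxation about equilibrium. That a quench from infinite temperature is governed by the same exponent, and that the pre-cooling ratio is universal, remain numerical findings of Ref.~\cite{Bisson}.

\appendix

\section{Transport of observables}
\label{app:transport}

Throughout, $C$ denotes constants independent of $L$, $p$ and the observable. We use three elementary facts:
\begin{itemize}
\item If $A\subset B$, then $E_AE_B=E_BE_A=E_B$.
\item If $A$ and $B$ are at distance at least $2$, no plaquette meets both, so $E_A$ and $E_B$ commute.
\item $E_A$ commutes with multiplication by a function that does not depend on $A$.
\end{itemize}

Fix $y$ and write $E_r=E_{B_r(y)}$. For $r=2,4,8,\dots$ define
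\begin{equation}
\begin{aligned}
W_{y,2}&=O_y-E_2O_y,\\
W_{y,r}&=(E_{r/2}-E_r)O_y\qquad(r\ge4).
\end{aligned}
\end{equation}
These vanish once $B_{r/2}(y)=\Lambda$ and $r\ge4$. Their sum over $r$ is $O_y-\mu_p(O_y)$, so
\begin{equation}\label{eq:W}
\sum_{y,r}W_{y,r}=\partial_p\ln\mu_p,\qquad E_rW_{y,r}=0 .
\end{equation}
For $r\ge4$ we have $W_{y,r}=(1-E_r)E_{r/2}O_y$. Hence Eq.~\eqref{eq:S} and the boundedness of $O_y$ give
\begin{equation}
\epsilon_r:=\sup_{y,p,L}\|W_{y,r}\|_\infty\le Cr^{-2-\omega}.
\end{equation}
By the Markov property, $W_{y,r}$ depends only on a set $S_{y,r}$. This set is $B_3(y)$ if $r=2$. Otherwise it consists of the nodes at distance $r/2+1$ or $r+1$ from $y$.

Regard $W_{y,r}$ as a multiplication operator and put
\begin{equation}
G_{y,r}=\tfrac12(1+E_r)\,W_{y,r}\,(1-E_r).
\end{equation}
Dropping the indices, we have $\|G\|\le\epsilon_r$ and $G=G(1-E_r)$. Also $E_rWE_r=0$ by Eq.~\eqref{eq:W}, so
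\begin{equation}\label{eq:GG}
G+G^\dagger=W-E_rWE_r=W .
\end{equation}
We transport observables by the linear equation
\begin{equation}\label{eq:flow}
\partial_pf=-\sum_{y,r}G_{y,r}f .
\end{equation}
For any two solutions, Eqs.~\eqref{eq:W} and \eqref{eq:GG} give
\begin{equation}
\partial_p\,\mu_p(fg)=\sum_{y,r}\langle f,(W-G-G^\dagger)g\rangle=0 .
\end{equation}
The flow is therefore an invertible isometry from $L^2(\mu_p)$ to $L^2(\mu_{p'})$. It fixes the constants, because $G1=0$.

\section{Variation of the Dirichlet forms}
\label{app:lemma}

For $\zeta>0$ define
\begin{equation}
\mathcal D_\zeta=\sum_{R\ge0}w_RN_R,\quad
w_R=\frac1{(R+1)^{2+\zeta}}-\frac1{(R+2)^{2+\zeta}} .
\end{equation}
This is the Dirichlet form of the dynamics with added block moves. With $N_{-1}=0$ and $\delta_j=N_j-N_{j-1}\ge0$, summation by parts gives
\begin{equation}\label{eq:abel}
\mathcal D_\zeta=\sum_{j\ge0}\frac{\delta_j}{(j+1)^{2+\zeta}},\qquad
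N_R\le(R+1)^{2+\zeta}\mathcal D_\zeta .
\end{equation}
Note also that $w_R\le(2+\zeta)(R+1)^{-3-\zeta}$.

\smallskip\noindent
{\bf Lemma.} {\it Along every solution of Eq.~\eqref{eq:flow},
\begin{equation}\label{eq:lem0}
|\partial_pN_0|\le C\sum_r\epsilon_r\,r\,\sqrt{N_0N_{2r}} .
\end{equation}
Moreover, for $0<\zeta<2\omega$,
\begin{equation}\label{eq:lem1}
|\partial_p\mathcal D_\zeta|\le C_\zeta\,\mathcal D_\zeta .
\end{equation}}

{\it Proof.} Let $A=B_R(x)$. The quantity $\|Q_Af\|^2$ is the minimum of $\mu_p[(f-g)^2]$ over functions $g$ that do not depend on $A$. The variation of the minimizer $g=E_Af$ thus drops out of its derivative. Using Eqs.~\eqref{eq:W}, \eqref{eq:GG} and \eqref{eq:flow},
\begin{align}
\partial_p\|Q_Af\|^2
&=\sum_{y,r}\big[\langle Q_Af,WQ_Af\rangle-2\langle Q_Af,Gf\rangle\big]\nonumber\\
&=-2\sum_{y,r}\langle Q_Af,\,G_{y,r}E_Af\rangle .\label{eq:key}
\end{align}
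Fix $y$ and $r$, let $B=B_r(y)$ and $d=|x-y|$, and call the corresponding term $I=-2\langle Q_Af,GE_Af\rangle$. It vanishes in two cases.

(i) Suppose $A\cap S_{y,r}=\emptyset$, as happens when $d\ge R+r+2$. The block $A$ is connected and avoids the nodes at distance $r+1$ from $y$. It therefore lies inside $B$ or at distance at least $2$ from $B$. So $E_A$ commutes with $E_B$ and with $W$, hence with $G$, and $I=0$.

(ii) Suppose $d\le R-r$. Then $B\subset A$, so $GE_A=GQ_BE_A=0$ and $I=0$.

We count the remaining terms using the fact that at most $8d$ nodes lie at distance $d\ge1$ from a given node.

{\it Small blocks, $R\le2r$.} By (i), $A$ must meet $S_{y,r}$. For each $x$ this leaves at most $Cr(R+1)$ values of $y$, and likewise with $x$ and $y$ exchanged. Since $G=GQ_B$ and $Q_BE_Af=Q_Bf-Q_BQ_Af$,
\begin{equation}
|I|\le2\epsilon_r\|Q_Af\|\big(\|Q_Bf\|+\|Q_Af\|\big).
\end{equation}
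The Cauchy-Schwarz inequality and $N_r,N_R\le N_{2r}$ give
\begin{equation}\label{eq:small}
\sum_{x,y}|I|\le C\epsilon_r\,r\,(R+1)\sqrt{N_RN_{2r}} .
\end{equation}
For $R=0$ every scale $r$ falls in this case, which proves Eq.~\eqref{eq:lem0}.

A second use of Cauchy-Schwarz gives
\begin{equation}
\sum_Rw_R(R+1)\sqrt{N_R}\le\Big[\mathcal D_\zeta\sum_Rw_R(R+1)^2\Big]^{1/2},
\end{equation}
and the last sum converges because $\zeta>0$. Bounding $N_{2r}$ by Eq.~\eqref{eq:abel}, we find that the small blocks at scale $r$ contribute to $|\partial_p\mathcal D_\zeta|$ at most
\begin{equation}\label{eq:smalltotal}
C_\zeta\,\epsilon_r\,r^{2+\zeta/2}\,\mathcal D_\zeta\le C_\zeta\,r^{\zeta/2-\omega}\,\mathcal D_\zeta .
\end{equation}

{\it Large blocks, $R\ge m:=2r+1$.} By (i) and (ii) we may assume $R-r+1\le d\le R+r+1$. For each $x$ this leaves at most $16mR$ values of $y$. Let $A_\pm=B_{R\pm m}(x)$.

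Since $d\ge(R-m)+r+2$, case (i) shows that $G$ commutes with $E_{A_-}$. As $Q_{A_-}E_A=0$, it follows that $\langle Q_{A_-}f,GE_Af\rangle=0$. Since $d\le(R+m)-r$, case (ii) shows that $GE_{A_+}=0$. Therefore
\begin{equation}
I=-2\big\langle(E_{A_-}-E_A)f,\;G\,(E_A-E_{A_+})f\big\rangle .
\end{equation}
The two differences are mutually orthogonal projections, and their sum is $Q_{A_+}-Q_{A_-}$. Hence
\begin{equation}
|I|\le\epsilon_r\big(\|Q_{A_+}f\|^2-\|Q_{A_-}f\|^2\big).
\end{equation}
Summing over $x$ and $y$,
\begin{equation}
\sum_{x,y}|I|\le16\,\epsilon_r\,mR\sum_{j=R-m+1}^{R+m}\delta_j .
\end{equation}
In this sum $j\le2R$, so $Rw_R\le C_\zeta(j+1)^{-2-\zeta}$. Each $j$ occurs for at most $2m$ values of $R$. By Eq.~\eqref{eq:abel}, the large blocks at scale $r$ contribute to $|\partial_p\mathcal D_\zeta|$ at most
\begin{equation}\label{eq:largetotal}
C_\zeta\,\epsilon_r\,m^2\,\mathcal D_\zeta\le C_\zeta\,r^{-\omega}\,\mathcal D_\zeta .
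\end{equation}
This step uses two dimensions: the perimeter $R$ of the block is compensated by the average over its radius.

The bounds \eqref{eq:smalltotal} and \eqref{eq:largetotal} are summable over $r=2,4,8,\dots$ when $\zeta<2\omega$. Termwise differentiation of $\mathcal D_\zeta$ is legitimate, because for $R\ge L/2$ the form $N_R=L^2\,\mathrm{Var}f$ is constant along the flow. This proves Eq.~\eqref{eq:lem1}. $\square$

\section{Proof of the theorem}
\label{app:proof}

Suppose $z(p_0)<2\omega$, and choose $z(p_0)<\zeta'<\zeta<2\omega$. At $p=p_0$, definition~\eqref{eq:z} gives $\sum_Rw_R(2R+1)^2T(R)<\infty$ for the weights of exponent $\zeta'$. Together with Eq.~\eqref{eq:abel}, this yields
\begin{equation}
\mathcal D_{\zeta'}\le CN_0\le C\mathcal D_\zeta\qquad(p=p_0).
\end{equation}
By Eq.~\eqref{eq:lem1}, the flow changes each of $\mathcal D_\zeta$ and $\mathcal D_{\zeta'}$ by a bounded factor. The flow is invertible and does not depend on $\zeta$. So there is a constant $C_1$ such that $\mathcal D_{\zeta'}\le C_1\mathcal D_\zeta$ for every $p$, every $L$ and every observable.

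Choose $R_0$ with $C_1(R_0+2)^{\zeta'-\zeta}\le1/2$. Splitting the sum in Eq.~\eqref{eq:abel} at $j=R_0$,
\begin{equation}
\mathcal D_\zeta\le N_{R_0}+(R_0+2)^{\zeta'-\zeta}\mathcal D_{\zeta'}
\le N_{R_0}+\tfrac12\mathcal D_\zeta .
\end{equation}
Since $T(R_0)$ is bounded uniformly in $p$, we get $\mathcal D_\zeta\le CN_0$. Hence
\begin{equation}\label{eq:uniform}
N_R\le C(R+1)^{2+\zeta}N_0\qquad\text{for all }p,\ L,\ R .
\end{equation}

It follows that $z(p)\le\zeta$. Letting $\zeta$ decrease to $z(p_0)$ gives $z(p)\le z(p_0)$. Now $z(p)<2\omega$ as well, so we may exchange $p$ and $p_0$ and obtain equality. Thus either $z$ is constant and smaller than $2\omega$, or $z\ge2\omega$ everywhere. This is (a).

Inserting Eq.~\eqref{eq:uniform} into Eq.~\eqref{eq:lem0},
\begin{equation}
|\partial_pN_0|\le C\sum_rr^{\zeta/2-\omega}N_0\le CN_0 .
\end{equation}
The flow is therefore an invertible isometry that changes the Dirichlet form by at most a factor $e^{C|p-p'|}$. The min-max principle gives the same bound for each eigenvalue. This is (b).

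Under the hypothesis of (c), only finitely many $\epsilon_r$ are nonzero. Equation~\eqref{eq:lem0} and the bounds on $T$ at fixed radius then give $|\partial_pN_0|\le CN_0$ directly, and Eq.~\eqref{eq:main} follows. The path is $\omega$-irrelevant for every $\omega$, so (a) shows that $z$ is constant. $\square$

\section{The end points of the path}
\label{app:ends}

At $p=0$ the $n_x$ are independent of each other and of $\sigma$. Let $\psi_x$ be $n_x$, centered and normalized. At $p=1$, given $\sigma$, the signs $s_x$ at the vacancies are independent and uniform. In this case let $\psi_x=s_x$.

In both cases every observable is an orthogonal sum, over subsets $X$ of the sites, of terms
\begin{equation}
f_X=g_X(\sigma)\prod_{x\in X}\psi_x,\qquad\|f_X\|=\|g_X\| .
\end{equation}
At $p=1$ we require $g_X$ to vanish unless all sites of $X$ are vacant. If $A$ meets $X$, then $E_Af_X=0$. Otherwise $E_A$ acts on $g_X$ alone, as the conditional expectation of the Ising or Blume-Capel model. Each sector $X$ is therefore invariant under all the $E_A$, and the sector $X=\emptyset$ is the original model.

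Since $N_0(f_X)\ge|X|\,\|f_X\|^2$, the other sectors have relaxation times at most $1$. All longer times coincide with those of the original model. Moreover, $N_0(f_X)\ge N_0(g_X)$ and
\begin{equation}
N_R(f_X)\le N_R(g_X)+(2R+1)^2|X|\,\|f_X\|^2 .
\end{equation}
So the extra variables increase $T(R)$ by at most $1$, and they leave $z$ unchanged.

\section{The honeycomb model}
\label{app:honey}

Put $(s_v,n_v)$ on each site $v$, with $s_v$ uniform and with a priori probability $\rho$ for $n_v=1$. Let $t_0=1/\sqrt3$ and
\begin{equation}
\phi_v=\sqrt{\frac{t_0}{\rho+(1-\rho)(1-p)^2}}\;s_v(1-p+pn_v).
\end{equation}
Give each bond the weight $1+\phi_u\phi_v$. These weights are bounded away from zero, because $\phi_v^2\le t_0/\rho<1$. At $p=0$ we have the honeycomb Ising model at its critical point $\tanh K=t_0$. At $p=1$ we have the spin-$1$ model with $t=t_0/\rho$.

The tangent to this path is $\sum_vO_v$, where
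\begin{equation}
O_v=\sum_{u\sim v}\frac{\phi_u\,\partial_p\phi_v}{1+\phi_u\phi_v}.
\end{equation}
Under the a priori law, $\phi_v$ has vanishing odd moments and second moment $t_0$ for every $p$. If the three neighbors of $v$ carry the values $\phi_1,\phi_2,\phi_3$, the a priori average of $\prod_i(1+\phi_i\phi_v)$ is therefore
\begin{equation}
Z_v=1+t_0(\phi_1\phi_2+\phi_2\phi_3+\phi_3\phi_1).
\end{equation}
The conditional mean $E_vO_v$ is the derivative of $\ln Z_v$ with respect to $p$ at fixed $\phi_1,\phi_2,\phi_3$. It is thus zero.

Group the two sites of each unit cell into one node of $\Lambda$, and let $O_y$ be the sum of their $O_v$. The interactions then live on plaquettes, and the left side of Eq.~\eqref{eq:S} vanishes for every $r\ge2$. Part (c) of the theorem applies to the heat-bath dynamics on cells. The Dirichlet forms for cell and single-site updates agree within constant factors, because cells have bounded size. The argument of Appendix~\ref{app:ends} applies unchanged to single-site updates on this lattice, and Corollary 2 follows. $\square$

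\begin{thebibliography}{99}
\bibitem{HH} P.~C. Hohenberg and B.~I. Halperin, Rev. Mod. Phys. {\bf 49}, 435 (1977).
\bibitem{Bonati} C. Bonati {\it et al.}, arXiv:2501.09575.
\bibitem{NB96} M.~P. Nightingale and H.~W.~J. Bl\"ote, Phys. Rev. Lett. {\bf 76}, 4548 (1996).
\bibitem{NB00} M.~P. Nightingale and H.~W.~J. Bl\"ote, Phys. Rev. B {\bf 62}, 1089 (2000).
\bibitem{Bisson} M. Bisson, A. Vasilopoulos, M. Bernaschi, M. Fatica, N.~G. Fytas, I. Gonz\'alez-Adalid Pemart\'in, and V. Mart\'in-Mayor, arXiv:2503.14688.
\bibitem{BC} M. Blume, Phys. Rev. {\bf 141}, 517 (1966); H.~W. Capel, Physica {\bf 32}, 966 (1966).
\bibitem{LS} E. Lubetzky and A. Sly, Commun. Math. Phys. {\bf 313}, 815 (2012).
\bibitem{MSW} R. Masaoka, T. Soejima, and H. Watanabe, arXiv:2502.09908.
\bibitem{HS} R. Holley and D. Stroock, J. Stat. Phys. {\bf 46}, 1159 (1987).
\bibitem{BB} R. Bauerschmidt and T. Bodineau, arXiv:1809.02075.
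\bibitem{DN} Z. Dai and A. Nahum, arXiv:1910.01136, Sec.~VII.
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950).
\bibitem{HW} M.~B. Hastings and X.-G. Wen, Phys. Rev. B {\bf 72}, 045141 (2005).
\bibitem{MZ} S. Michalakis and J.~P. Zwolak, Commun. Math. Phys. {\bf 322}, 277 (2013).
\bibitem{Caselle} M. Caselle, M. Hasenbusch, A. Pelissetto, and E. Vicari, J. Phys. A {\bf 35}, 4861 (2002).
\bibitem{OAI} OpenAI, {\it Conformal universality of bulk Ising correlations under weak interactions}, preprint (2026), github.com/openai/math.
\bibitem{HoWu} T. Horiguchi, Phys. Lett. A {\bf 113}, 425 (1986); F.~Y. Wu, Phys. Lett. A {\bf 116}, 245 (1986).
\bibitem{Isakov} S.~V. Isakov, P. Fendley, A.~W.~W. Ludwig, S. Trebst, and M. Troyer, Phys. Rev. B {\bf 83}, 125114 (2011).
\end{thebibliography}

\end{document}
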